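# Classical and intuitionistic session types are separated by decidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the session calculi obtained from classical and intuitionistic linear logic. Contextual equivalence of intuitionistic processes is decidable, even with replicated servers. For classical processes it is Π⁰₁-complete, and so is Atkey's observational equivalence. It follows that no computable translation from classical to intuitionistic processes is fully abstract for contextual equivalence, although the inclusion in the other direction is. We then give two ways to remove the obstruction: one existential quantifier in the target, or the binary Mix rule in the source.

## 1. Introduction

Caires and Pfenning [4] derived a session calculus from intuitionistic linear logic; we call it IP. Wadler [20] derived the calculus CP from classical linear logic. Jaramillo, Frumin and Pérez [7] ask how exactly the two families relate. We answer this for the types considered in [7], which have units, multiplicatives, binary additives and exponentials, and no atoms or recursion.

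Write CP₀ for CP with the nullary mix rule, and CP₀₂ for CP with both mix rules. We use two equivalences, each relative to the contexts of a calculus L:

- **Contextual equivalence** ≃_L observes the Boolean offered by a closed system. As in the intuitionistic theory [17], only the offered channel is visible.
- **Atkey's equivalence** ≈_L [2] is finer. It also observes the communication on selected internal channels.

### Previous results

Van den Heuvel and Pérez [6] proved that fewer processes are typable intuitionistically than classically. This leaves open whether the others can be encoded.

For provability, Schellinx [18] proved conservativity results. Laurent [12] studied a negative translation with an answer type R, and showed that R = 1 captures provability with mix.

The strongest behavioural comparison is [7]. It states that Laurent's translation with R = 1 is fully abstract for ≈, with *classical* contexts on both sides. Its authors note that the translated processes offer nothing observable to an intuitionistic client. Atkey [2] proved that the relational semantics is sound for ≈. The full abstraction theorem of [9] concerns a different calculus and equivalence.

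Provability in linear logic is undecidable [13], even without atoms [8]. Contextual equivalence is decidable for the simply typed λ-calculus with sums [19] and undecidable for finitary PCF [14]. I know of no earlier decidability or undecidability theorem for the equivalences studied here.

### New results

**Theorem A (decidability).** In IP and in CP₀₂, every type is isomorphic, up to ≃, to a computable type without exponentials. Every sequent has finitely many ≃-classes, representatives can be computed, and ≃ is decidable.

**Theorem B (undecidability).** The relations ≃_CP, ≃_CP₀ and ≈_CP₀ are Π⁰₁-complete.

**Theorem C (separation).**

1. The inclusions of IP in CP and CP₀ are fully abstract for ≃. The inclusion in CP₀ is also fully abstract for ≈.
2. There is no computable map τ from CP processes to IP processes such that, for all P and Q of the same type,

   P ≈_CP₀ Q ⟹ τP ≃_IP τQ ⟹ P ≃_CP Q.

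In particular, no computable translation into (IP, ≃) is fully abstract for any of the three equivalences in Theorem B. The translation is not assumed to be compositional or to treat types uniformly.

**Theorem D (encodings).**

1. Laurent's translation, with its answer type sealed by one existential quantifier, is fully abstract for ≃ from CP into polymorphic IP.
2. Laurent's translation with R = 1 is fully abstract for ≈ from CP₀₂ into IP, with *intuitionistic* contexts in the target.

Binary Mix is necessary in D(2). Section 8 shows that the statement "Full Abstraction (I)" of [7] fails for CP₀.

## 2. The calculi

Types are

A, B ::= 1 | ⊥ | A⊗B | A⅋B | A⊕B | A&B | !A | ?A,

with the usual duality A^⊥, and A⊸B = A^⊥⅋B. We identify a process with its typing derivation and omit channel names.

Each type has a set |A| = |A^⊥| of *points*. Units give {∗}, multiplicatives give products, additives give disjoint unions, and exponentials give finite multisets. A process P ⊢ Γ denotes a set ⟦P⟧ of tuples of points, as in [2, 7]. We drop coordinates ∗ when convenient.

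| Rule | Inference | Points of the conclusion |
|---|---|---|
| Id | ⊢ A^⊥, A | all (a,a) |
| 1 | ⊢ 1 | ∗ |
| ⊥ | from Γ infer Γ,⊥ | γ gives (γ,∗) |
| ⊗ | from Γ,A and Δ,B infer Γ,Δ,A⊗B | (γ,a), (δ,b) give (γ,δ,(a,b)) |
| ⅋ | from Γ,A,B infer Γ,A⅋B | (γ,a,b) gives (γ,(a,b)) |
| ⊕ᵢ | from Γ,Aᵢ infer Γ,A₁⊕A₂ | (γ,a) gives (γ,(i,a)) |
| & | from Γ,A₁ and Γ,A₂ infer Γ,A₁&A₂ | (γ,a) in premise i gives (γ,(i,a)) |
| ! | from ?Γ,A infer ?Γ,!A | k ≥ 0 points (γⱼ,aⱼ) give (Σγⱼ,[a₁,…,aₖ]) |
| ? | from Γ,A infer Γ,?A | (γ,a) gives (γ,[a]) |
| W | from Γ infer Γ,?A | γ gives (γ,[ ]) |
| C | from Γ,?A,?A infer Γ,?A | (γ,m,m′) gives (γ,m+m′) |
| Cut | from Γ,A and Δ,A^⊥ infer Γ,Δ | (γ,a), (δ,a) give (γ,δ) |
| Mix₀ | the empty sequent | ( ) |
| Mix₂ | from Γ and Δ infer Γ,Δ | γ, δ give (γ,δ) |

CP omits the last two rules, and CP₀ omits the last one. We write T·P for a cut of T with P, and !P for the promotion of P ⊢ A. Thus ⟦!P⟧ consists of the finite multisets over ⟦P⟧.

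We use two standard facts [5, 2].

- **Cut elimination.** Every process can be effectively turned into a cut-free process of the same calculus with the same denotation. A cut-free derivation of the empty sequent denotes {( )}, so we may also remove every Mix₂ with an empty premise. Call the result *normal*.
- **Functoriality.** Each connective acts on processes of the form ⊢ A^⊥, A′. On denotations it acts by product, disjoint union or multiset lifting of relations, and so preserves identities and composition. In particular, since there are no atoms, Id can be expanded away.

### The intuitionistic calculus

An *output* is a type built from 1 by ⊗, ⊸, ⊕, & and !. An *input* is the dual of an output. No type is both, since the rightmost unit of an output is 1 and that of an input is ⊥.

IP consists of the CP derivations in which every sequent has one output and otherwise only inputs. Reading ⊢ Δ^⊥, A as Δ ⊢ A gives exactly the intuitionistic sequent calculus. We use both notations.

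The next lemma is the usual conservativity argument [18, 12], with Mix₀ allowed. It also gives cut elimination for IP.

**Lemma 1.** Let π be a cut-free CP₀ derivation of a sequent Γ of inputs and outputs. Then Γ has at most one output. If it has one, π is in IP. If it has none, some IP derivation of ⊢ Γ,1 has the same denotation as π.

*Proof.* Use induction on π. The rules Id and 1 have one output, and Mix₀ has none. Every other rule except ⊗ has as many outputs in each premise as in its conclusion.

In a ⊗ rule the left factor is an output. By induction, the left premise has no other output and is derived in IP. The right factor is an output exactly when the tensor is. So the right premise has as many outputs as the conclusion. This proves the first two claims.

For the third, add 1 to every output-free sequent and replace Mix₀ by the rule 1. No output-free sequent is the conclusion of Id, 1 or !. ∎

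### Equivalences

Let **n** be the n-fold sum 1⊕…⊕1, with points 1,…,n, and let 𝔹 = **2**. A *program* is a process P ⊢ 𝔹. Its normal form shows that ⟦P⟧ has exactly one element, val(P), which is computable.

A *context* is a derivation with one open leaf. For P, Q ⊢ Γ, define P ≃_L Q to mean that val(C[P]) = val(C[Q]) for every L-context C with conclusion ⊢ 𝔹. This is a congruence, and it contains equality of denotations.

Let ε be the empty sequent in CP₀ and CP₀₂, and the sequent 1 in IP. A *closed configuration* is a derivation of ⊢ ε in which some cuts are marked. Only marked cuts, W, C and Mix₂ may occur below a marked cut. Its *observations* are obtained by computing its denotation while recording the point a at each marked cut. By Atkey's adequacy theorem [2], extended to Mix₂ in [7], these are exactly the operationally observed communications.

Define P ≈_L Q to mean that P and Q give the same observations in every closed L-configuration with a hole. A program can be closed by a marked cut on 𝔹, so ≈_L ⊆ ≃_L. On CP processes we therefore have

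≈_CP₀ ⊆ ≃_CP₀ ⊆ ≃_CP.  (1)

A process P ⊢ Γ can be *packaged* by ⅋ rules into a process with a single type. In IP we put the output last, and for empty Γ we use ⊥. Packaging is performed by a context and is undone, up to denotation, by another. So it preserves and reflects both equivalences, and we use it freely.

## 3. A context lemma

A context can run its hole many times and let the copies interact. We show that one use suffices. The argument adapts Milner's [15], with the relational semantics supplying the induction measure.

Let D_L(A) be the union of the sets ⟦T⟧ over all L-processes T ⊢ A^⊥, ε.

**Lemma 2.** Let P, Q ⊢ A be L-processes.

(a) P ≃_L Q iff val(T·P) = val(T·Q) for every L-process T ⊢ A^⊥, 𝔹.

(b) For L = IP, CP₀ or CP₀₂: P ≈_L Q iff ⟦P⟧ ∩ D_L(A) = ⟦Q⟧ ∩ D_L(A).

We call the processes T in either case *tests*.

*Proof.* Both conditions are necessary, because T·[–] is a context. In (b), marking its cut gives the observations ⟦T⟧ ∩ ⟦P⟧.

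For sufficiency, let Ω be 𝔹 in (a) and ε in (b). Let C be a context with conclusion ⊢ Ω. Replace its hole by the derivation of ⊢ ?A^⊥, A consisting of Id and ?. Carry the new formula ?A^⊥ down to the root, weakening it into the other premise of each & on the way. The rule ! permits this extra formula.

This gives U ⊢ ?A^⊥, Ω, with the same marked cuts as C. By induction on C, for every X ⊢ A:

(†) ω is the value, or an observation, of C[X] iff U produces ω together with some m ∈ ⟦!X⟧ at ?A^⊥.

**Claim.** Let U ⊢ ?A^⊥, Ω be any process having a point with a nonempty multiset at ?A^⊥. Then some V ⊢ A^⊥, ?A^⊥, Ω satisfies

⟦U⟧ = { ([a]+m, ω) : (a,m,ω) ∈ ⟦V⟧ }.

To prove this, take U normal. Consider a sequent made of copies of ?A^⊥ and at most one formula 1 or 𝔹. Its last rule is ?, W, C, 1, ⊕ or a mix. Except in the case of ?, the premises have the same form.

By hypothesis a ? rule occurs. Choose a lowest one, so that only W, C, ⊕ and Mix₂ occur below it. Replace it by W and carry its active formula A^⊥ down to the root. The result is V.

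*Proof of (a).* We show the following for all U, by induction on the size of m: if (m,v) ∈ ⟦U⟧ and m ∈ ⟦!P⟧, then val(U·!Q) = v.

This is clear for m = [ ]. Otherwise take V as in the claim, and write m = [a]+m′ with (a,m′,v) ∈ ⟦V⟧. Then (m′,v) ∈ ⟦V·P⟧, so by induction val((V·P)·!Q) = v. Since V·!Q is a test,

v = val((V·!Q)·P) = val((V·!Q)·Q) = val(U·!Q).

Now (†) gives (a).

*Proof of (b).* We show in the same way that every m ∈ ⟦U⟧ ∩ ⟦!P⟧ lies in ⟦!Q⟧.

For nonempty m, write m = [a]+m′ with (a,m′) ∈ ⟦V⟧. Then m′ ∈ ⟦V·P⟧ ∩ ⟦!P⟧, so m′ ∈ ⟦!Q⟧ by induction. Hence a ∈ ⟦V·!Q⟧ ⊆ D_L(A). Since a ∈ ⟦P⟧, the hypothesis gives a ∈ ⟦Q⟧.

By (†), every observation of C[P] is one of C[Q]. The converse is symmetric. ∎

## 4. Decidability

In this section L is IP or CP₀₂. The idea is that a client can determine a server's equivalence class by finitely many requests, and can then replace the server by a standard member of that class.

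**Lemma 3.** Every type is provable in CP₀₂. Every output is provable in IP.

*Proof.* For CP₀₂ use induction on the type, with Mix₀ for ⊥ and ?, and Mix₂ for ⅋.

For IP prove ⊢ A and A ⊢ 1 simultaneously. To prove B⊸C, discard B and prove C. To discard B⊸C, apply it to a proof of B and discard C. The other cases are immediate. ∎

**Lemma 4.** Suppose we are given b₁,…,bₙ ⊢ B, one from each ≃-class, and tests T₁,…,Tₖ ⊢ B^⊥, 𝔹 meeting every ≃-class. Then we can compute processes

κ ⊢ ?B^⊥, **n**  and  ι ⊢ **n**^⊥, !B

that are mutually inverse up to ≃.

*Proof.* By Lemma 3, n, k ≥ 1. Call (val(Tⱼ·b))ⱼ the *signature* of b ⊢ B. By Lemma 2(a) and congruence, two processes of type B are equivalent iff their signatures agree.

Every function {1,2}ᵏ → {1,…,n} is denoted by an IP process 𝔹,…,𝔹 ⊢ **n**, built by case analysis. Choose a function sending the signature of each bᵢ to i. Cut its j-th argument with Tⱼ, apply ? to each B^⊥, and contract. This defines κ.

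Let ι behave as !bᵢ on input i. Then κ∘ι denotes the identity of **n**.

It remains to prove that e = ι∘κ is equivalent to Id. After packaging, Lemma 2(a) lets us consider only normal tests

T ⊢ !B ⊗ ?B^⊥, 𝔹.

Call a process *constant* if all its points have the same 𝔹-coordinate. A constant test distinguishes nothing. If the last rule of T is ⊕ or Mix₂, then T is constant. Otherwise the last rule is ⊗, and there are two cases.

*The left premise is ⊢ !B, 𝔹.* It cannot end with !, because 𝔹 is not a ?-formula. So it ends with ⊕ or Mix₂, and T is constant.

*The premises are ⊢ !B and S ⊢ ?B^⊥, 𝔹.* The first is !b for some b ⊢ B, and b ≃ bᵢ for some i. Then κ·!b denotes {i}, so e·!b denotes ⟦!bᵢ⟧. The test therefore returns val(S·!bᵢ) on e, and val(S·!b) on Id. These agree by congruence. ∎

**Proof of Theorem A.** The *depth* of a sequent is its maximal nesting of exponentials. We prove by induction on d:

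(H_d) For each sequent of depth at most d, we can compute a finite list of processes meeting every ≃-class.

Tests for A have the same depth as A. So (H_d) and Lemma 2(a) decide ≃ at depth at most d, and duplicates can then be removed from the lists.

For d = 0, every premise in a normal derivation is smaller than its conclusion. There are finitely many normal derivations, and we list them all.

Assume (H_d), and let A have depth at most d+1. Each maximal exponential subformula of A is !B or ?B^⊥, where B has depth at most d and, in IP, is an output. Lemma 4 applies to B. Replace !B by the corresponding **n**, and ?B^⊥ by **n**^⊥. The resulting type A° has depth 0.

Apply functoriality to the remaining connectives of A, with κ and ι at the replaced subformulas. This gives L-processes

f ⊢ A^⊥, A°  and  g ⊢ (A°)^⊥, A.

The composite f∘g denotes the identity. The composite g∘f has the denotation of an expansion of Id in which the forwarders at maximal exponential subformulas are replaced by the processes e. By Lemma 4 and congruence, g∘f ≃ Id.

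Thus A and A° are isomorphic up to ≃, and every P ⊢ A satisfies P ≃ g·(f·P). Applying g to the list for A° gives a list for A. Packaging handles general sequents. ∎

## 5. Undecidability

Kanovich [8] simulated atoms by formulas built from units in linear logic without mix. Atkey's contexts may use Mix₀, which proves more formulas, so we need a simulation that survives this rule. We construct one using phase semantics.

Recall the soundness theorem [5, 10]. Let (M,+,0) be a commutative monoid with a subset K. Put Y^⊥ = {x : x+Y ⊆ K}, and call Y a *fact* if Y = Y^⊥⊥. Interpret formulas as facts by

⊥ ↦ K,  Y⊗Z = (Y+Z)^⊥⊥,  Y&Z = Y∩Z,  !Y = (Y∩{0})^⊥⊥,

and by duality. Then the value of every CP-provable formula contains 0. If 0 ∈ K, the empty sequent is valid, so the same holds for CP₀.

Take M = ℤ×ℤ², and call the first coordinate the *level*. Let Λₙ be the set of elements of level at least n. For X ⊆ ℤ² put

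⟨n,X⟩ = ({n}×X) ∪ Λₙ₊₁.

**Lemma 5.** Given k, we can compute types G₁,…,Gₖ with the following property. For all X₁,…,Xₖ ⊆ ℤ² there is a phase model on M, with 0 ∈ K, in which each Gᵢ has value ⟨0,Xᵢ⟩. In this model, for all g ∈ ℤ² and X ⊆ ℤ²,

⟨m,{g}⟩ ⊗ ⟨n,X⟩ = ⟨n+m, X+g⟩,  ⟨m,{g}⟩ ⊸ ⟨n,X⟩ = ⟨n−m, X−g⟩.  (2)

The types depend only on k. The sets Xᵢ need not be computable.

*Proof.* Put Xₖ₊₁ = Xₖ₊₂ = {0}, N = 2k+8, and nᵢ = N+2i for 1 ≤ i ≤ k+2. The nᵢ are even and lie between N and 2N−4. Define

E = {0} ∪ ⋃ᵢ ({nᵢ}×Xᵢ) ∪ Λ_{2N}.

The sum of two nonzero elements of E has level at least 2N, so E is a submonoid. Let

φ = (2N−2, 0),  K = {x : φ−x ∉ E}.

This imitates the canonical ideal of a numerical semigroup. Since φ ∉ E, we have 0 ∈ K.

*The facts.* For every Y,

Y^⊥ = {x : φ−x ∉ Y+E}.

This set is closed under adding E, and applying the formula twice gives Y^⊥⊥ = Y+E. So the facts are the sets closed under adding E. They include all Λₙ and ⟨n,X⟩. The type 1 has value E, and on facts

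Y⊗Z = Y+Z,  Y⊕Z = Y∪Z,  Y⊸Z = {x : x+Y ⊆ Z}.

The first equation of (2) follows by adding the sets. For the second, x+(m,g) ∈ ⟨n,X⟩ holds iff x ∈ ⟨n−m, X−g⟩, and any such x also satisfies x+Λₘ₊₁ ⊆ Λₙ₊₁.

*Defining the sets Λₙ.* The set K has no element below level −1. It contains all of level 0, since E has no element at level 2N−2. It also contains every odd level from −1 upward, since E has no element at an odd level below 2N.

Every integer l ≥ −2 is a sum of two of these full levels: use l+0 if l is odd, and (l+1)+(−1) if l is even. Hence ⊥⊗⊥ has value Λ₋₂. Its dual 1⅋1 has value Λ_{2N+1}.

Now Λₘ+Λₙ = Λₘ₊ₙ, and every integer is a nonempty sum of copies of −2 and 2N+1. So for each n we can compute a tensor product uₙ of these two types with value Λₙ.

*Extracting the sets Xᵢ.* The type

Hᵢ = (1 & u_{nᵢ}) ⊕ u_{nᵢ+1}

has value (E ∩ Λ_{nᵢ}) ∪ Λ_{nᵢ+1} = ⟨nᵢ,Xᵢ⟩. By (2), the type S = Hₖ₊₂ ⊸ Hₖ₊₁ has value ⟨−2,{0}⟩. Let Gᵢ be the tensor product of nᵢ/2 copies of S with Hᵢ. By (2), its value is ⟨0,Xᵢ⟩. ∎

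A *two-counter machine* has finitely many states and transitions. Each transition increments a counter, decrements a positive counter, or checks that a counter is zero. The machine *accepts* if it can go from (q₀,0,0) to (q_f,0,0). Acceptance is Σ⁰₁-complete [16]. Checking an encoding of machines in a phase model is an established method; see [11].

**Lemma 6.** From a machine we can compute a type F such that:

- if the machine accepts, F is provable in CP;
- otherwise F is not provable even in CP₀.

*Proof.* Assign distinct types Gᵢ to the states and to five further symbols a₁, a₂, z₁, z₂, w. For c = 1, 2, take the following axioms:

- q₀, w and z_c;
- (a_c ⊗ w) ⊸ w and (a_{3−c} ⊗ z_c) ⊸ z_c;
- (a_c ⊗ q) ⊸ q′, for each transition from q to q′ incrementing c;
- ((a_c ⊸ q) & w) ⊸ q′, for each transition from q to q′ decrementing c;
- (q & z_c) ⊸ q′, for each transition from q to q′ checking that c is zero.

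If these are α₁,…,α_t, let F = !α₁ ⊸ … ⊸ !α_t ⊸ q_f.

For v ∈ ℕ², let Δ_v consist of all the !αⱼ, together with v₁ copies of a₁ and v₂ copies of a₂. Induction on v derives Δ_v ⊢ w in CP, and also Δ_v ⊢ z_c when v_c = 0. Induction on runs then derives Δ_v ⊢ q whenever (q,v) is reachable, using the axiom for the last transition. For instance, a decrement turns Δ_v ⊢ q into Δ_{v−e_c} ⊢ a_c ⊸ q, where e_c is the unit vector, and pairs this with Δ_{v−e_c} ⊢ w. So acceptance gives a proof of F.

Conversely, apply Lemma 5 with these sets:

- for q, the set X_q of v such that (q,v) is reachable;
- for a_c, the singleton {e_c};
- for z_c, the set {v ∈ ℕ² : v_c = 0};
- for w, the set ℕ².

The values of q₀, w and z_c contain 0. By (2), each implication among the axioms expresses a true inclusion. For the transitions these are

X_q + e_c ⊆ X_{q′},  (X_q − e_c) ∩ ℕ² ⊆ X_{q′},  {v ∈ X_q : v_c = 0} ⊆ X_{q′}.

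So the value of each αⱼ contains 0, and each !αⱼ has the value of 1. Hence F has value ⟨0,X_{q_f}⟩. If F is provable in CP₀, soundness gives 0 ∈ X_{q_f}, and the machine accepts. ∎

For any type F, define CP processes

P_F, Q_F ⊢ ⊥ & ?F^⊥, 𝔹.

Both branch on the first channel and dispose of it by ⊥ or W. In branch i, P_F returns i and Q_F returns 1.

**Lemma 7.** If F is provable in L, where L is CP or CP₀₂, then P_F ≄_L Q_F. If F is not provable in CP₀, then P_F ≈_CP₀ Q_F.

*Proof.* A proof of F gives a process of type 1 ⊕ !F that selects the second branch. Cutting with it distinguishes P_F from Q_F.

Suppose F is not provable in CP₀. A normal CP₀ test ⊢ (1⊕!F) ⊗ 𝔹^⊥ ends with ⊗. Its left premise ⊢ 1⊕!F ends with ⊕₁, since ⊕₂ would yield a proof of F. So every tested point lies in the first branch, where P_F and Q_F agree. Apply Lemma 2(b). ∎

**Proof of Theorem B.** Lemmas 6 and 7, with (1), reduce non-acceptance to each of the three equivalences.

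Inequivalence is recursively enumerable by Lemma 2. For ≈ this uses the decidability of a ∈ ⟦P⟧: normalize P and recurse on the derivation, noting that a point has finitely many decompositions at each rule. ∎

## 6. Separation

**Proof of Theorem C.** For part 1, let A be an output. By Lemma 1, every cut-free CP₀ test ⊢ A^⊥, 𝔹 is in IP. So Lemma 2(a) gives the same condition in IP, CP and CP₀.

Lemma 1 also gives D_CP₀(A) ⊆ D_IP(A). For the reverse inclusion, cut an IP test ⊢ A^⊥, 1 with the CP₀ proof of ⊢ ⊥. Now apply Lemma 2(b).

For part 2, suppose τ exists. Given a machine, compute F by Lemma 6. By Lemma 7 and the two assumed implications,

τP_F ≃_IP τQ_F  iff  the machine does not accept.

Theorem A decides the left side, a contradiction. ∎

Part 2 also constrains finer target equivalences. Say that τ *preserves results* if for each CP context C with conclusion ⊢ 𝔹 there is an IP context C′ with val(C′[τP]) = val(C[P]) for all P. This holds for every compositional translation from which Boolean results can be read back, and it implies the second implication in part 2.

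**Corollary 8.** No computable, result-preserving translation from CP to IP maps ≈_CP₀ into any relation contained in ≃_IP. In particular, none preserves Atkey's equivalence.

## 7. Two fully abstract encodings

Fix an answer type R and write ¬X = X⊸R. Laurent's translation [12] is

| A | A• | A | A• |
|---|---|---|---|
| ⊥ | 1 | 1 | ¬1 |
| B⅋C | B•⊗C• | B⊗C | ¬(¬B•⊗¬C•) |
| B&C | B•⊕C• | B⊕C | ¬(¬B•⊕¬C•) |
| ?B | !¬¬B• | !B | ¬!¬B• |

We consider two cases: R = 1 with source L = CP₀₂, and R a type variable r with source L = CP. In the second case, the denotation of a derivation means that of its CP instance r := ⊥.

In both cases R has one point. We identify |¬X| with |X|, and hence |A•| with |A|. Two intuitionistic steps then leave denotations unchanged:

- *moving right*, from Δ,X ⊢ R to Δ ⊢ ¬X;
- *moving left*, from Δ ⊢ X to Δ,¬X ⊢ R.

The next lemma collects the synchronizers, process translation and transformers of [12, 7], in the form we need.

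**Lemma 9.**

(a) There is an intuitionistic derivation s_A of ¬A•, ¬(A^⊥)• ⊢ R that denotes the identity.

(b) Each L-process P ⊢ Γ has a compositional intuitionistic translation P•, deriving Γ• ⊢ R, with ⟦P•⟧ = ⟦P⟧.

(c) There is an L-process j_A ⊢ A^⊥, ¬A• that denotes the identity, where r := ⊥ in the second case.

*Proof.* (a) Use induction on A. All derivations below denote identities. By symmetry, assume A is ⊥, B⅋C, B&C or ?B. Then (A^⊥)• = ¬X, where X is respectively

1,  ¬(B^⊥)• ⊗ ¬(C^⊥)•,  ¬(B^⊥)• ⊕ ¬(C^⊥)•,  !¬(B^⊥)•.

Induction gives ¬(B^⊥)• ⊢ ¬¬B•, and likewise for C. By functoriality X ⊢ Y, where Y is respectively

1,  ¬¬B• ⊗ ¬¬C•,  ¬¬B• ⊕ ¬¬C•,  !¬¬B•.

In each case Y, ¬A• ⊢ R. In the first and last, Y = A•. In the second, start from B•, C•, ¬(B•⊗C•) ⊢ R, and move each of B• and C• right and then left. In the third, do the same in each branch.

Thus X, ¬A• ⊢ R. Moving X right and then left gives s_A.

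(b) Expand Id away and translate rule by rule.

- The rules ⊥, ⅋, &, W and C become the corresponding left rules.
- For 1, ⊗, ⊕ and !, move the active formulas right, apply the right rule, and move the result left. Promotion is allowed because each (?B)• is a !-formula.
- For ?, move the active formula right and then left, and apply dereliction.
- For Cut, move both cut formulas right and cut with s_A.
- When R = 1, Mix₀ becomes the rule 1, and Mix₂ becomes a cut on 1 against the left rule for 1.

Each clause acts on denotations as the source rule does.

(c) In L there are identity-denoting processes in both directions between ¬X and X^⊥. For R = ⊥ these are the unit laws. For R = 1 they follow from the unit laws and the mix derivations of ⊢ 1,1 and ⊢ ⊥,⊥. Induction and functoriality give such processes between A• and A^⊥, and hence between ¬A• and A. ∎

Packaging P corresponds to applying left ⊗ rules to P• (or the left rule for 1, if Γ is empty), which can be undone by a context. So we may assume P ⊢ A, and regard P• as a closed process of type ¬A•.

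**Proof of Theorem D(2).** With R = 1 we have

D_CP₀₂(A) ⊆ D_IP(¬A•) = D_CP₀(¬A•) ⊆ D_CP₀₂(¬A•) ⊆ D_CP₀₂(A).  (3)

For the first inclusion, translate a test T ⊢ A^⊥ and cut it with s_A. The equality was proved in Section 6. For the last inclusion, cut a test with j_A.

So all these sets are equal. Since ⟦P•⟧ = ⟦P⟧, Lemma 2(b) gives

P ≈_CP₀₂ Q  iff  P• ≈_L′ Q•

for each of L′ = IP, CP₀ and CP₀₂. ∎

### Sealing the answer type

Let IP² be IP with second-order quantifiers, the logic of polymorphic sessions [3]. We use the standard facts that it has cut elimination and that the value of a program is invariant under cut reduction. Define ≃ as before.

Take R = r and put

𝔹_r = (r & r) ⊸ r,  A^∃ = ∃r. (¬A• ⊗ (𝔹_r ⊸ 𝔹)).

The cut-free proofs of ⊢ 𝔹_r are the two projections π₁ and π₂. We use two processes whose types are instances of 𝔹_r ⊸ 𝔹:

- For r := 𝔹, the IP process ρ_𝔹 applies its argument to the additive pair of the values 1 and 2.
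- For r := ⊥, the type 𝔹_r becomes 𝔹⅋⊥, and the CP process ρ_⊥ is the unit law.

Both send πᵢ to the value i.

For a CP process P ⊢ A, define P^∃ ⊢ A^∃ by pairing P•[𝔹/r] with ρ_𝔹 and hiding the witness 𝔹. Theorem D(1) is the statement

P ≃_CP Q  iff  P^∃ ≃_IP² Q^∃.

**Lemma 10.** Every quantifier-free intuitionistic derivation W of 𝔹_r ⊸ 𝔹 ⊢ 𝔹, with r as its only variable, satisfies

val(W[𝔹/r]·ρ_𝔹) = val(W[⊥/r]·ρ_⊥).

*Proof.* Cut reduction commutes with substitution, so take W cut-free. If it ends with a right ⊕ rule, both values are the selected label.

Otherwise it ends with the left ⊸ rule. Its premises are some πᵢ and a derivation S of 𝔹 ⊢ 𝔹 in which r does not occur. Both values are the result of S on i. ∎

**Proof of Theorem D(1).** We first reduce to tests. An IP² context C yields a derivation U of !A^∃ ⊢ 𝔹, as in Lemma 2. Pushing the cut up to the hole shows that U·!X and C[X] have the same value for every X ⊢ A^∃.

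Take U cut-free. By the subformula property, it lies in the fragment of IP² that has no ∀ and in which every right ∃ rule has witness 𝔹. So do P^∃ and Q^∃. This fragment is closed under cut reduction. Erasing quantifiers and replacing all variables by 𝔹 maps it into IP and respects cut reduction.

The fragment therefore inherits a relational semantics invariant under cut elimination. The claim and the induction in Lemma 2(a) apply to it unchanged. Hence P^∃ ≃ Q^∃ iff no cut-free test of A^∃ ⊢ 𝔹 distinguishes them.

Such a test T either ends with a right ⊕ rule and is constant, or ends with the left ∃ rule. In the second case its premise is a quantifier-free derivation T′ of

¬A• ⊗ (𝔹_r ⊸ 𝔹) ⊢ 𝔹.

Supply P• as the first component and apply Lemma 10. This gives

val(T·P^∃) = val(T′[⊥/r]·(P•[⊥/r] ⊗ ρ_⊥)).  (4)

By Lemma 9, P•[⊥/r] has the denotation of j_A·P. So the right side of (4) is the value of P in a CP context that does not depend on P. Hence P ≃_CP Q implies P^∃ ≃ Q^∃.

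Conversely, suppose a CP test S ⊢ A^⊥, 𝔹 distinguishes P from Q. From S• and s_A we obtain ¬A•, 𝔹• ⊢ r with denotation ⟦S⟧.

Here 𝔹• = ¬(¬¬1 ⊕ ¬¬1). There is a derivation of r & r ⊢ 𝔹• denoting the identity: in branch i, take the i-th projection and use r ⊢ ¬1. Cutting with it and moving r & r right gives a derivation S′ of ¬A• ⊢ 𝔹_r with ⟦S′⟧ = ⟦S⟧.

Let T open the package, run S′ on the first component, and apply the second component to the result. By (4), val(T·P^∃) = val(S·P), and likewise for Q. So T distinguishes P^∃ from Q^∃. ∎

## 8. A correction and an open question

"Full Abstraction (I)" in [7] states that P ≈ Q iff P• ≈ Q•, in CP₀ and with R = 1. Take F = 1⅋1. It is provable with Mix₂. It is not provable in CP₀, where ⊢ 1,1 has no cut-free derivation.

By Lemma 7, P_F ≈_CP₀ Q_F, while P_F and Q_F are inequivalent in CP₀₂. By (3), their translations are distinguished in CP₀, and even in IP. So the statement fails in CP₀. Equation (3) proves it for CP₀₂.

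The proof in [7] assumes that ≈ implies equality of denotations. This fails with or without Mix₂. Let P, Q ⊢ ?𝔹^⊥, 𝔹 each request two Booleans. Let P return 1 if they agree and 2 otherwise, and let Q always return 1. Their denotations differ only at the multiset [1,2]. A normal test supplies a server !b for a program b, so it never produces that multiset. By Lemma 2(b), P ≈ Q.

I have not determined whether ≈_IP is decidable. Thus Theorem C and Corollary 8 leave one possibility open: a computable translation that is fully abstract from ≈_CP₀ to ≈_IP but does not preserve results. Decidability of ≈_IP would exclude it by the argument of Section 6.

## References

The use of an abstract answer type to make a continuation-passing translation preserve equivalence appears, for functional languages, in [1].

1. A. Ahmed, M. Blume. An equivalence-preserving CPS translation via multi-language semantics. ICFP 2011.
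2. R. Atkey. Observed communication semantics for classical processes. ESOP 2017.
3. L. Caires, J. A. Pérez, F. Pfenning, B. Toninho. Behavioral polymorphism and parametricity in session-based communication. ESOP 2013.
4. L. Caires, F. Pfenning. Session types as intuitionistic linear propositions. CONCUR 2010.
5. J.-Y. Girard. Linear logic. *Theoret. Comput. Sci.* 50, 1987.
6. B. van den Heuvel, J. A. Pérez. Comparing session type systems derived from linear logic. arXiv:2401.14763.
7. J. C. Jaramillo, D. Frumin, J. A. Pérez. Around classical and intuitionistic linear processes. CONCUR 2024. arXiv:2407.06391.
8. M. Kanovich. The complexity of neutrals in linear logic. LICS 1995.
9. W. Kokke, F. Montesi, M. Peressotti. Better late than never: a fully-abstract semantics for classical processes. POPL 2019.
10. Y. Lafont. The finite model property for various fragments of linear logic. *J. Symbolic Logic* 62, 1997.
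11. D. Larchey-Wendling, D. Galmiche. The undecidability of Boolean BI through phase semantics. LICS 2010.
12. O. Laurent. Around classical and intuitionistic linear logics. LICS 2018.
13. P. Lincoln, J. Mitchell, A. Scedrov, N. Shankar. Decision problems for propositional linear logic. *Ann. Pure Appl. Logic* 56, 1992.
14. R. Loader. Finitary PCF is not decidable. *Theoret. Comput. Sci.* 266, 2001.
15. R. Milner. Fully abstract models of typed λ-calculi. *Theoret. Comput. Sci.* 4, 1977.
16. M. Minsky. *Computation: Finite and Infinite Machines.* Prentice-Hall, 1967.
17. J. A. Pérez, L. Caires, F. Pfenning, B. Toninho. Linear logical relations and observational equivalences for session-based concurrency. *Inform. and Comput.* 239, 2014.
18. H. Schellinx. Some syntactical observations on linear logic. *J. Logic Comput.* 1, 1991.
19. G. Scherer. Deciding equivalence with sums and the empty type. POPL 2017. arXiv:1610.01213.
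20. P. Wadler. Propositions as sessions. ICFP 2012.
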